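\documentclass[11pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\sO{{\mathcal O}}
\newcommand\sF{{\mathcal F}}
\newcommand\sI{{\mathcal I}}
\newcommand\sK{{\mathcal K}}
\newcommand\rp{{\mathbf P}}
\newcommand{\pic}[1]{{\rm Pic}^0(#1)}

\subjclass[2020]{14K12, 14F17}

\title{Theta-regularity of curves via isogenies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lombardi--Niu's bound on the $\Theta$-regularity of an integral curve in a polarized abelian variety, in any characteristic. After pulling back by a multiplication map, the bound follows from the pencil trick, the Castelnuovo--Mumford lemma and a Koszul complex. The argument uses neither Fourier--Mukai theory nor Brill--Noether theory, and it yields a slightly stronger vanishing theorem.
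\end{abstract}

\maketitle

\section{Introduction}

An integral non-degenerate curve of degree $d$ in $\rp^r$ is $(d-r+2)$-regular, by a theorem of Gruson--Lazarsfeld--Peskine (\cite{GLP}). In particular, for $m\geq d-r+1$ the hypersurfaces of degree $m$ cut a complete and non-special linear series on it.

For a curve $C$ in a polarized abelian variety $(A,\Theta)$ one asks the same questions about the line bundles $\sO_A(m\Theta)\otimes\alpha$, with $\alpha$ varying in $\pic{A}$. The relevant notion of regularity is due to Pareschi--Popa (\cite{PP}). A coherent sheaf $\sF$ on $A$ is $M$-\emph{regular} if, for each $i>0$, the locus
$$V^i(\sF)\;:=\;\{\alpha\in\pic{A}\,|\,H^i(A,\sF\otimes\alpha)\neq0\}$$
is empty or has codimension greater than $i$. The curve $C$ is $m$-$\Theta$-\emph{regular} if $\sI_C\big((m-1)\Theta\big)$ is $M$-regular. In this note we give an elementary proof of the main theorem of \cite{LN2}.

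\begin{theorem}[Lombardi--Niu]\label{thm-LN}
Let $(A,\Theta)$ be a polarized abelian variety of dimension $r>1$ over an algebraically closed field. Every reduced and irreducible curve $C\subset A$ with $(\Theta\cdot C)=d$ is $(4d+2r+1)$-$\Theta$-regular. It is $(d+r+1)$-$\Theta$-regular when $\Theta$ is globally generated.
\end{theorem}

We deduce it from the following vanishing theorem.

\begin{theorem}\label{thm-van}
Let $A$ and $C$ be as above, let $L$ be an ample and globally generated line bundle on $A$, and set $d=(L\cdot C)$. Then for every ample line bundle $P$ on $A$
$$H^i\big(A,\sI_C\otimes L^{d+r-1}\otimes P\big)\;=\;0\quad\mbox{ for all }\quad i>0.$$
\end{theorem}

Thus the loci $V^i$ whose codimension is estimated in Theorem \ref{thm-LN} are actually empty. We also obtain the next statement, which \cite[Corollary 1.2]{LN2} gives for $m\geq4d+2r+1$ and $m\geq d+r+1$ respectively.

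\begin{cor}\label{cor}
In the situation of Theorem \ref{thm-LN}, suppose that $m\geq 4d+2r-1$, or that $\Theta$ is globally generated and $m\geq d+r$. Then for every $\alpha\in\pic{A}$ the restriction of $\sO_A(m\Theta)\otimes\alpha$ to $C$ is non-special, and all of its sections extend to $A$.
\end{cor}

The only earlier proof of Theorem \ref{thm-LN} that we know is the one in \cite{LN2}, which first appeared over the complex numbers in \cite{LN1}. It follows the plan of \cite{GLP}: one finds a presentation of an auxiliary line bundle, and derives from it a complex which is exact off the curve. Lombardi--Niu use Kleiman's transversality theorem and the dimension of Brill--Noether loci to find a line bundle on the normalization of $C$ with $M$-regular direct image. They deduce that a twist of the kernel of an evaluation map is $M$-regular. It is then continuously globally generated by \cite[Proposition 2.13]{PP}, a result which rests on the Fourier--Mukai equivalence. They conclude by applying the Eagon--Northcott complex to a Fitting ideal, and comparing this ideal with $\sI_C$.

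We keep the plan of \cite{GLP}, but we look for the presentation only after pulling back by the multiplication map $n_A:A\to A$. Upstairs $L$ is replaced by $L^{n^2}$, so that one further twist by $L$ costs only $1/n^2$ in the final count. With this twist the kernel sheaf is globally generated, by the ordinary Castelnuovo--Mumford lemma (Proposition \ref{presentation}). Moreover, only the finitely many $n$-torsion points of $\pic{A}$ play a role. Hence no dimension has to be estimated, and the auxiliary line bundle can be found on $C$ itself, however singular, by subtracting points (Lemma \ref{acyclic}). As it is a line bundle on the curve, its presentation amounts to a set of equations for a copy of $n_A^{-1}(C)$ in $A\times\rp^{d-1}$. The Koszul complex of these equations and the K\"unneth formula finish the proof (Proposition \ref{koszul}). The exponent $d+r-1$ is the dimension of this product.

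Several of these ingredients come from earlier work. The kernel sheaf, and the use of the pencil trick to control its first cohomology, are taken from \cite[Proposition 3.3]{LN2}. The diagram chase in Proposition \ref{koszul} is that of \cite[Lemma 1.6]{GLP}, and the Koszul complex there is the one from which the Eagon--Northcott complex is classically obtained (\emph{cf}. \cite[Appendix B.2]{Laz}). Dividing a polarization by means of multiplication maps is a familiar device (\cite{Pa}, \cite{JP}), which Raychaudhury combines with Castelnuovo--Mumford regularity in \cite{Ra}. Finally, Debarre showed that continuously globally generated sheaves become globally generated after an isogeny (\cite[Proposition 3.1]{De}). None of these results is assumed below: we rely only on the textbook facts stated in \S\ref{secprelim}.

\subsection*{Notation}
The ground field is algebraically closed, of any characteristic. Sheaves on a closed subscheme of $A$ are regarded as sheaves on $A$, and $L^k$ stands for $L^{\otimes k}$. We write $T_n\subset\pic{A}$ for the finite group of $n$-torsion line bundles.

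\section{Preliminaries: isogenies and Castelnuovo--Mumford regularity}\label{secprelim}

The following facts can be found in \cite[\S\S6--8, 15, 16]{Mum2}. Recall that a line bundle $L$ is \emph{symmetric} if $(-1_A)^*L\simeq L$.

\begin{theorem}\label{facts}
Let $L$ be an ample line bundle on an abelian variety $A$, and let $n$ be a positive integer which is invertible in the ground field.
\begin{itemize}
\item[(i).] $H^i(A,L)=0$ for all $i>0$, and $L^2$ is globally generated.
\item[(ii).] The bundles $L\otimes\alpha$ with $\alpha\in\pic{A}$ are translates of $L$, and at least one of them is symmetric.
\item[(iii).] The bundle $n_A^*L\otimes L^{-n^2}$ lies in $\pic{A}$, and it is trivial if $L$ is symmetric.
\item[(iv).] The map $n_A$ is finite and \'etale, and $n_{A*}\sO_A\simeq\bigoplus_{\alpha\in T_n}\alpha$.
\end{itemize}
\end{theorem}

By (iv) and the projection formula, every coherent sheaf $\sF$ on $A$ satisfies
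\begin{equation}\label{split}
H^i(A,n_A^*\sF)\;\simeq\;\bigoplus_{\alpha\in T_n}H^i(A,\sF\otimes\alpha).
\end{equation}

Given an ample and globally generated line bundle $L$, one says that $\sF$ is $m$-\emph{regular} if $H^i(A,\sF\otimes L^{m-i})=0$ for all $i>0$.

\begin{theorem}[Castelnuovo--Mumford lemma]\label{CM}
If $\sF$ is $m$-regular, then $\sF\otimes L^m$ is globally generated and $\sF$ is $(m+1)$-regular.
\end{theorem}

This is \cite[Lecture 14]{Mum1}, applied to the direct image of $\sF$ under the finite morphism defined by $L$; see also \cite[Theorem 1.8.5]{Laz}.

\section{Vanishing for ideal sheaves of curves}\label{secproof}

In this section $A$ is an abelian variety of dimension $r>1$ and $C\subset A$ is a reduced and irreducible curve. We first show how a presentation of a line bundle controls the ideal sheaf of its support.

\begin{prop}\label{koszul}
Let $M$ and $N$ be line bundles on $A$, let $D\subset A$ be a closed subscheme of dimension one, and let $G$ be a line bundle on $D$ with a presentation
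$$(M^{-1})^{\oplus e}\stackrel{\varphi}{\longrightarrow}\sO_A^{\oplus d}\longrightarrow G\longrightarrow0.$$
If $N\otimes M^{-j}$ is ample for $1\leq j\leq d+r-1$, then $H^i(A,\sI_D\otimes N)=0$ for all $i>0$.
\end{prop}

\begin{proof}
Let $X=A\times\rp^{d-1}$, with first projection $p$ and with homogeneous coordinates $x_1,\ldots,x_d$ on the second factor. The columns of the matrix $\varphi=(\varphi_{ab})$ give $e$ sections $\sum_a\varphi_{ab}\,x_a$ of $M\boxtimes\sO(1)$, whose common zero scheme is $Y={\rm Proj}\,({\rm Sym}\,G)$. Since $G$ is a line bundle on $D$, the projection $p$ maps $Y$ isomorphically onto $D$. Pulling back therefore identifies the cohomology of $N$ and $N_{|D}$ with that of $p^*N$ and $(p^*N)_{|Y}$, and the five lemma gives
$$H^i(A,\sI_D\otimes N)\;\simeq\;H^i(X,\sI_Y\otimes p^*N).$$

The Koszul complex of our sections, twisted by $p^*N$, is a finite complex
$$\cdots\longrightarrow E_2\stackrel{\partial_2}{\longrightarrow}E_1\stackrel{\partial_1}{\longrightarrow}p^*N,\qquad E_j=\big((N\otimes M^{-j})\boxtimes\sO(-j)\big)^{\oplus\binom ej},$$
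which is exact off $Y$ and has ${\rm Im}\,\partial_1=\sI_Y\otimes p^*N$. Its terms satisfy
\begin{equation}\label{terms}
H^i(X,E_j)\;=\;0\quad\mbox{ for all }\quad i\geq j\geq1.
\end{equation}
Indeed, we may assume that $j\leq i\leq\dim X=d+r-1$, so that $N\otimes M^{-j}$ is ample and has no higher cohomology. By the K\"unneth formula $H^i(X,E_j)$ is then a sum of copies of $H^i(\rp^{d-1},\sO(-j))$, and this group is zero unless $i=d-1<j$.

We now show by descending induction on $j\geq 1$ that $H^i(X,{\rm Im}\,\partial_j)=0$ for all $i\geq j$. This is clear for $j>e$. Assume it for $j+1$, and let $i\geq j$. The sheaf ${\rm Ker}\,\partial_j/{\rm Im}\,\partial_{j+1}$ is supported on the curve $Y$, so it has no cohomology in degree $i+1\geq2$. Hence $H^{i+1}(X,{\rm Ker}\,\partial_j)=0$, and \eqref{terms} gives $H^i(X,{\rm Im}\,\partial_j)=0$. The case $j=1$ is the proposition.
\end{proof}

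The next proposition produces such a presentation for a line bundle on $n_A^{-1}(C)$.

\begin{prop}\label{presentation}
Let $L$ be a symmetric, ample and globally generated line bundle on $A$, and set $d=(L\cdot C)$. Let $n>0$ be invertible in the ground field, with $n^2\geq r$. Suppose that $B$ is a line bundle on $C$ such that
\begin{equation}\label{nocoh}
H^0(C,B\otimes\alpha)\;=\;H^1(C,B\otimes\alpha)\;=\;0\quad\mbox{ for all }\quad\alpha\in T_n.
\end{equation}
Then for some $e$ there is an exact sequence
$$(L^{-n^2-1})^{\oplus e}\longrightarrow\sO_A^{\oplus d}\longrightarrow n_A^*(B\otimes L)\longrightarrow0.$$
\end{prop}

\begin{proof}
The sheaves $B$ and $n_A^*B$ have one-dimensional support, and their first cohomology vanishes by \eqref{nocoh} and \eqref{split}. So both are $1$-regular with respect to $L$. By Theorem \ref{CM} the bundle $B\otimes L$ is globally generated and non-special, and hence $V:=H^0(C,B\otimes L)$ has dimension $\chi(B)+d=d$. Define $\sK$ by the exact sequence
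\begin{equation}\label{kernel}
0\longrightarrow\sK\longrightarrow V\otimes\sO_A\longrightarrow B\otimes L\longrightarrow0.
\end{equation}
Since $n_A$ is flat and $n_A^*L\simeq L^{n^2}$, it pulls back to an exact sequence
$$0\longrightarrow n_A^*\sK\longrightarrow V\otimes\sO_A\longrightarrow n_A^*B\otimes L^{n^2}\longrightarrow0.$$
We need $n_A^*\sK\otimes L^{n^2+1}$ to be globally generated. By Theorem \ref{CM} it suffices to prove that
\begin{equation}\label{goal}
H^i\big(A,n_A^*\sK\otimes L^{n^2+1-i}\big)\;=\;0\quad\mbox{ for }\quad1\leq i\leq r.
\end{equation}

For $2\leq i\leq r$ this group sits in an exact sequence between
$$H^{i-1}\big(A,n_A^*B\otimes L^{2n^2+1-i}\big)\quad\mbox{ and }\quad V\otimes H^i\big(A,L^{n^2+1-i}\big).$$
Both exponents are positive as $n^2\geq r$. So the first group vanishes because $n_A^*B$ is $1$-regular, and the second by Theorem \ref{facts} (i).

For $i=1$ the sheaf in \eqref{goal} is $n_A^*(\sK\otimes L)$. In view of \eqref{split}, we must show that $H^1(A,\sK\otimes L\otimes\alpha)=0$ for every $\alpha\in T_n$. By \eqref{kernel} and the vanishing of $H^1(A,L\otimes\alpha)$, this group is the cokernel of the multiplication map
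\begin{equation}\label{mult}
V\otimes H^0(A,L\otimes\alpha)\longrightarrow H^0(C,B\otimes L^2\otimes\alpha).
\end{equation}
Being a translate of $L$, the bundle $L\otimes\alpha$ is globally generated, so it has two sections $s,t$ without common zeros on $C$. They give an exact sequence
$$0\longrightarrow B\otimes\alpha^{-1}\longrightarrow(B\otimes L)^{\oplus2}\stackrel{(s,t)}{\longrightarrow}B\otimes L^2\otimes\alpha\longrightarrow0.$$
As $H^1(C,B\otimes\alpha^{-1})=0$ by \eqref{nocoh}, the map \eqref{mult} is surjective.
\end{proof}

It remains to find the bundle $B$.

\begin{lemma}\label{acyclic}
For every $n>0$ there is a line bundle $B$ on $C$ satisfying \eqref{nocoh}.
\end{lemma}

\begin{proof}
Since $T_n$ is finite, Serre vanishing provides line bundles $B$ on $C$ with $H^1(C,B\otimes\alpha)=0$ for all $\alpha\in T_n$. For any of them $h^0(C,B\otimes\alpha)=\chi(B)$, because $\alpha$ has degree zero on $C$; in particular $\chi(B)\geq0$. Choose one with $\chi(B)$ minimal, and suppose that $\chi(B)>0$. Pick a non-zero section of each $B\otimes\alpha$. As $C$ is integral, it has a smooth point $x$ at which none of these finitely many sections vanishes. Then $H^1(C,B(-x)\otimes\alpha)=0$ for all $\alpha\in T_n$, against minimality. Hence $\chi(B)=0$.
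\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-van}]
Set $c=d+r-1$. By Theorem \ref{facts} (ii) we may assume that $L$ is symmetric, after replacing $L$ by $L\otimes\alpha$ and $P$ by $P\otimes\alpha^{-c}$ for a suitable $\alpha\in\pic{A}$. Choose $n>0$ invertible in the ground field, and so large that $n^2\geq r$ and $P^{n^2}\otimes L^{-c}$ is ample. Take $B$ as in Lemma \ref{acyclic} and put
$$D=n_A^{-1}(C),\qquad G=n_A^*(B\otimes L),\qquad M=L^{n^2+1},\qquad N=n_A^*(L^c\otimes P).$$
Then $G$ is a line bundle on $D$, and Proposition \ref{presentation} gives it the presentation required in Proposition \ref{koszul}. By Theorem \ref{facts} (iii), the bundle $N\otimes M^{-j}$ differs from $(P^{n^2}\otimes L^{-c})\otimes M^{c-j}$ by an element of $\pic{A}$, so it is ample for $j\leq c$. Therefore $\sI_D\otimes N$ has no higher cohomology. As $n_A$ is flat, this sheaf is $n_A^*(\sI_C\otimes L^c\otimes P)$, and we conclude by taking the summand $\alpha=\sO_A$ in \eqref{split}.
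\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-LN} and Corollary \ref{cor}]
Let $\alpha\in\pic{A}$. If $\Theta$ is globally generated and $m\geq d+r$, we apply Theorem \ref{thm-van} with
$$L=\sO_A(\Theta)\quad\mbox{ and }\quad P=\sO_A\big((m-d-r+1)\Theta\big)\otimes\alpha.$$
For arbitrary $\Theta$ the bundle $\sO_A(2\Theta)$ is globally generated, and has degree $2d$ on $C$. So if $m\geq4d+2r-1$ we apply Theorem \ref{thm-van} with
$$L=\sO_A(2\Theta)\quad\mbox{ and }\quad P=\sO_A\big((m-4d-2r+2)\Theta\big)\otimes\alpha.$$
In both cases we find
$$H^i\big(A,\sI_C(m\Theta)\otimes\alpha\big)\;=\;0\quad\mbox{ for all }\quad i>0.$$
Thus $V^i\big(\sI_C(m\Theta)\big)$ is empty for $i>0$, and $C$ is $(m+1)$-$\Theta$-regular. The values $m=d+r$ and $m=4d+2r$ give Theorem \ref{thm-LN}. The corollary follows from the cases $i=1,2$, by twisting the sequence $0\to\sI_C\to\sO_A\to\sO_C\to0$ with the ample bundle $\sO_A(m\Theta)\otimes\alpha$.
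\end{proof}

\end{document}
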